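\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\F{\mathbb{F}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\Gr{{\mathbf G}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\PSL{{\rm PSL}}
\def\Sp{{\rm Sp}}
\def\rad{\mathop{\rm rad}}
\def\nsub{\trianglelefteq}

\title{The optimal threshold for powers of a set to meet a parabolic subgroup of a Chevalley group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We find how large an arbitrary subset $A$ of a Chevalley group $G$ over $\F_q$ must be for a bounded power of $A$ to meet a given parabolic subgroup. The threshold is $|G|q^{-\kappa}$, where $\kappa$ is an explicit invariant of the root system. More precisely, some $A^n$ with $n\ll 1+|G|q^{-\kappa}/|A|$ meets the subgroup. The implied constant is absolute, and the estimate is attained for every root system and every proper parabolic subgroup. We also give the sharp form of Shkredov's lower bound for $\max\{|AP|,|PA|\}$.
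}

\section{Introduction}

The product theorem of Helfgott \cite{H}, Breuillard--Green--Tao \cite{BGT} and Pyber--Szab\'o \cite{PS} describes the growth of generating sets in finite simple groups of Lie type of bounded rank. In \cite{S} Shkredov considered sets which need be neither generating nor symmetric, and measured their growth against a parabolic subgroup. For a nonempty set $A$ and a subgroup $P$ put
\[
\tau(A,P)=\min\{n\ge 1 : A^n\cap P\neq\emptyset\}.
\]
The two group--theoretic results stated in the introduction of \cite{S} are as follows.

\begin{theorem}[Shkredov]\label{t:S}
Let $G$ be a Chevalley group of rank $r$ over $\F_q$, let $P$ be a parabolic subgroup and $A\subseteq G$.\\
$1)$ If $A\cap P=\emptyset$, then $\max\{|AP|,|PA|\}\ge \frac12 (q|A||P|)^{1/2}$.\\
$2)$ Let $q$ be odd and let $P_*$ be a largest proper parabolic subgroup. If $|A|\ge |P_*|q^{-1+\delta}$ with $\delta>0$, then $\tau(A,P)\ll_r\delta^{-1}$.
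\end{theorem}

The motivation in \cite{S} was a modular form of Zaremba's conjecture. Proofs of the conjecture itself have since appeared, for primes in \cite{S2} and in general in \cite{Z}, and we do not discuss continued fractions. Our aim is to bring both parts of Theorem \ref{t:S} to their optimal form. We know of no earlier improvement of either part.

Chevalley groups are untwisted in this paper. Let $\Phi$ be the root system and $\Pi$ its base. For $J\subseteq\Pi$ let $\Phi_J$ be the subsystem spanned by $J$, let $P_J$ be the standard parabolic subgroup, and put $u(J)=|\Phi^+\setminus\Phi_J|$. For $\beta\in\Pi$ let $\beta^\perp$ be the set of simple roots orthogonal to $\beta$. Define
\[
\lambda(J)=1+\min_{\beta\in\Pi\setminus J}|\Phi_J^+\setminus\Phi_{J\cap\beta^\perp}|,
\qquad
\kappa(\Phi)=1+\min_{\beta\in\Pi}u(\beta^\perp).
\]
The first result is elementary.

\begin{theorem}\label{t:growth}
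Let $P=P_J$ be a proper parabolic subgroup of a Chevalley group $G$ of rank $r$ over $\F_q$. If $A\subseteq G$ and $A\cap P=\emptyset$, then
\[
|AP|\,|PA|\ge q^{\lambda(J)}|A||P|.
\]
For each integer $1\le k\le q^{\lambda(J)}$ there is such a set with $|AP|=|PA|=k|P|$ for which the two sides differ by a factor $1+O_r(1/q)$.
\end{theorem}

For the stabilizer of a point in $\SL_{r+1}(q)$, for example, the factor $q$ in Theorem \ref{t:S} becomes $q^r$. Our main result concerns the second part of Theorem \ref{t:S}.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ with the following property. Let $G$ be a Chevalley group over $\F_q$ with root system $\Phi$, let $\kappa=\kappa(\Phi)$, and let $P$ be a proper parabolic subgroup.\\
$1)$ Every nonempty set $A\subseteq G$ satisfies
\[
\tau(A,P)\le C\left(1+\frac{|G|}{q^{\kappa}|A|}\right).
\]
$2)$ For each integer $1\le n<q/2$ there is $A\subseteq G$ with $|A|\ge |G|/(Cnq^{\kappa})$ and $\tau(A,P)>n$.
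\end{theorem}

Taking $n_0=\lfloor 2C\rfloor!$ we get the following statement.

\begin{corollary}
There is an absolute constant $n_0$ such that if $|A|\ge|G|q^{-\kappa}$, then $A^{n_0}$ meets every parabolic subgroup of $G$.
\end{corollary}

By part $2)$, the exponent $\kappa$ cannot be increased for any root system or any type of $P$. In the same terms Theorem \ref{t:S} requires $|A|\gg_r|G|q^{-m-1+\delta}$, where $m=\min_{J\ne\Pi}u(J)$. The table compares the two exponents. Its last row is the type of $\beta^\perp$ for a minimizing $\beta$.
\[
\begin{array}{c|cccccccc}
\Phi & A_r & B_r,\,C_r & D_r & E_6&E_7&E_8&F_4&G_2\\ \hline
m+1 & r+1&2r&2r-1&17&28&58&16&6\\
\kappa & 2r&4r-3&4r-5&27&44&85&22&7\\
\beta^\perp & A_{r-2}&B_{r-2},\,C_{r-2}&D_{r-2}&A_4&D_5&E_6&A_2&\emptyset
\end{array}
\]
Thus the exponent improves for every $\Phi\ne A_1$, and it nearly doubles in large rank. The loss $q^\delta$, the parity condition and the dependence on the rank all disappear. The threshold has a geometric meaning: up to a factor $1+O_r(1/q)$, the number $|G|q^{-\kappa}$ is the largest order of an intersection of two distinct conjugate parabolic subgroups.

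In bounded rank we show that a set above the threshold lying in a maximal parabolic subgroup quickly covers a coset of the unipotent radical. This permits an induction on the rank. The main external tools here are the theorems of Eberhard, Murphy, Pyber and Szab\'o \cite{EMPS} and of Larsen and Pink \cite{LP}. Uniformity in the rank needs a separate argument. It uses the Bogolyubov lemma of Evra, Kindler and Lifshitz \cite{EKL} and, through \cite{Lie}, the classification of finite simple groups. We do not compute $C$, and two questions remain open.

\medskip
{\bf Problem.} {\it Find the threshold for the twisted groups of Lie type. For Chevalley groups, find the order of magnitude of $\max\{|A|:\tau(A,P)>n\}$ when $n$ is much larger than $q$.}

\section{Definitions}

Groups are finite, except for algebraic groups, which are denoted by bold letters. The characteristic of $\F_q$ is $p$. For a subset $A$ of a group $G$ put
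\[
A^{[k]}=A\cup A^2\cup\dots\cup A^k,\qquad \tilde A=A\cup A^{-1}\cup\{1\}.
\]
We call $S$ {\it symmetric} if $S=\tilde S$. The {\it density} of $A$ in $G$ is $|A|/|G|$. If $S$ is symmetric of density $\eta$, then by the pigeonhole principle $S^2\cap M$ has density at least $\eta$ in every subgroup $M$. For $N\nsub G$ put
\[
\theta_N(A)=\max_{g\in G}\frac{|A\cap gN|}{|N|},\qquad\mbox{so that}\qquad \theta_N(A)\ge\frac{|A|}{|AN|}\ge\frac{|A|}{|G|}.
\]
The least degree of a nontrivial irreducible complex representation of $N$ is $d_{\min}(N)$. For a function $f$ on $N$ we write $\widehat f(\rho)=\sum_x f(x)\rho(x)$, and $\|\cdot\|$ is the Hilbert--Schmidt norm.

Ruzsa's triangle inequality has the following standard consequence \cite{Tao}. If $|Y^3|\le K|Y|$, then every product of $t$ factors equal to $Y$ or $Y^{-1}$ has at most $K^{O(t)}|Y|$ elements. Hence
\begin{equation}\label{f:Ruzsa}
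|\tilde Y^t|\le (3K)^{O(t)}|Y|.
\end{equation}

\section{Products of sets and representations}

The first lemma is the usual way to find short cycles in Cayley digraphs, see \cite{Nat}.

\begin{lemma}\label{l:Kemp}
If $1\notin A^{[k]}$, then $|A^{[k]}|\ge k|A|$.
\end{lemma}
\begin{proof}
Kemperman \cite{Kem} proved that $|XY|\ge|X|+|Y|-1$ whenever $1\in X\cap Y$ and $1$ has only the trivial representation as a product $xy$. Apply this to $X=\{1\}\cup A^{[j]}$ and $Y=\{1\}\cup A$ for $1\le j<k$.
\end{proof}

Part $1)$ of the next lemma is due to Gowers \cite{Gow} and Nikolov--Pyber \cite{NP}.

\begin{lemma}\label{l:Gowers}
Let $N\nsub G$, $Y\subseteq G$ and $\theta_N(Y)^3D>1$.\\
$1)$ If $d_{\min}(N)\ge D$, then $Y^3$ contains a coset of $N$.\\
$2)$ If all nonlinear irreducible representations of $N$ have degree at least $D$ and $X[N,N]$ contains a coset of $N$, then $XY^3$ contains a coset of $N$.
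\end{lemma}
\begin{proof}
Put $\theta=\theta_N(Y)$ and move all coset representatives to the left. It remains to prove that $X_0X_1X_2X_3=N$, where $X_1,X_2,X_3$ have density $\theta$ in $N$, and $X_0$ is $\{1\}$ in the first case and a transversal of $[N,N]$ in the second. Let $f_i$ be the uniform probability measure on $X_i$. Then $\widehat f_0(\rho)=0$ for every nontrivial irreducible $\rho$ of degree $d_\rho<D$, and $\sum_\rho d_\rho\|\widehat f_i(\rho)\|^2=1/\theta$ for $i\ge1$. Fourier inversion gives
\[
\big||N|(f_0*f_1*f_2*f_3)(x)-1\big|\le\sum_{d_\rho\ge D}d_\rho\prod_{i=1}^3\|\widehat f_i(\rho)\|\le(\theta D)^{-1/2}\theta^{-1}<1 .\qedhere
\]
\end{proof}

We use this to remove inverses. A similar device for symmetric sets appears in \cite[Section 4]{EMPS}.

\begin{lemma}\label{l:inverses}
For every $t$ there are $D_0$ and $n$ such that the following holds. Let $N\nsub G$, $A\subseteq G$ and $d_{\min}(N)\ge D\ge D_0$. If $|G|\le D^t|A|$ and $N\subseteq\tilde A^t$, then $A^{[n]}$ contains a coset of $N$.
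\end{lemma}
\begin{proof}
For some $j\le t/\eps$ the set $Y=A^{[3^j]}$ satisfies $|Y^3|\le|A^{[3^{j+1}]}|\le D^\eps|Y|$. By \eqref{f:Ruzsa}, $|YN|\le(3D^\eps)^{O(t)}|Y|$. So $\theta_N(Y)>D^{-1/3}$ if $\eps=\eps(t)$ is small and $D_0$ is large. Apply Lemma \ref{l:Gowers}.
\end{proof}

We need the main theorem of \cite{EMPS}.

\begin{theorem}\label{t:EMPS}
Let $S\subseteq\GL_d(\F_q)$ be symmetric, $K\ge2$ and $|S^3|\le K|S|$. Then there are $N\nsub\Gamma\nsub\langle S\rangle$ such that $S$ is covered by $K^{O_d(1)}$ cosets of $\Gamma$, the group $\Gamma/N$ is nilpotent, and $N\subseteq S^{O_d(1)}$.
\end{theorem}

\begin{corollary}\label{c:EMPS}
For every symmetric $S\subseteq\GL_d(\F_q)$ there is $\Gamma\nsub\langle S\rangle$ such that $S$ is covered by $O_d(q^{1/2})$ cosets of $\Gamma$ and every perfect subgroup of $\Gamma$ lies in $S^{O_d(1)}$.
\end{corollary}
\begin{proof}
For some $j\le d^2/\eps$ one has $|S^{3^{j+1}}|\le q^\eps|S^{3^j}|$. Apply Theorem \ref{t:EMPS} to $S^{3^j}$ with $K=2q^\eps$ and a small $\eps=\eps(d)$.
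\end{proof}

The following lemma is a version of the averaging over dilates that is familiar from sum--product theory.

\begin{lemma}\label{l:abelian}
Let $V$ be an abelian normal subgroup of $Q$, and suppose that the stabilizer in $Q$ of each nontrivial character of $V$ has order at most $\Delta$. Let $Y\subseteq Q$, $R\ge4$, $|Y|\ge R\Delta$ and $R^j\theta_V(Y)\ge2$. Then $Y^{4j+2}$ contains a coset of $V$.
\end{lemma}
\begin{proof}
Write $\theta=\theta_V$. We claim that for any nonempty $X\subseteq Q$
\begin{equation}\label{f:step}
\frac1{\theta(XY^2)}\le1+\frac1{R\,\theta(X)}.
\end{equation}
Choose $gX_1\subseteq X$ and $Y_1g'\subseteq Y$ with $X_1,Y_1\subseteq V$ of densities $\theta(X)$, $\theta(Y)$. Let $f,h$ be the uniform probability measures on $X_1,Y_1$. For $y\in Y$ the set $XY^2$ contains $g(X_1\cdot yY_1y^{-1})yg'$. The Cauchy--Schwarz inequality and Parseval's identity therefore give
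\[
\frac1{\theta(XY^2)}\le\sum_{\xi}|\widehat f(\xi)|^2\,|\widehat h(\xi^y)|^2,\qquad \xi^y(v)=\xi(yvy^{-1}).
\]
The set $Y$ meets at least $R\Delta/(\theta(Y)|V|)$ cosets of $V$. Choose one of them uniformly at random and take $y\in Y$ in it. For $\xi\ne1$ each value of $\xi^y$ comes from at most $\Delta/|V|$ cosets, so it has probability at most $\theta(Y)/R$. Since $\sum|\widehat h|^2=1/\theta(Y)$, the mean of $|\widehat h(\xi^y)|^2$ is at most $1/R$. As $\sum|\widehat f|^2=1/\theta(X)$, we obtain \eqref{f:step}.

Iteration gives $1/\theta(Y^{2j+1})\le 4/3+R^{-j}/\theta(Y)<2$. Thus $Y^{2j+1}$ fills more than half of a coset, and its square contains a coset.
\end{proof}

If $R$ is only a constant, the number of steps in Lemma \ref{l:abelian} may be large. In linear groups it can be bounded, and this is what removes the factor $q^\delta$.

\begin{lemma}\label{l:endpoint}
Let $U\nsub Q\le\GL_d(\F_q)$, and suppose that the stabilizer in $Q$ of each nontrivial linear character of $U$ has order at most $\Delta$. If $A\subseteq Q$ and $|A|\ge4\Delta$, then $A^n[U,U]$ contains a coset of $U$ for some $n\ll_d1$.
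\end{lemma}
\begin{proof}
We may assume that $A=A[U,U]$. Put $V=U/[U,U]$ and $M=1/\theta_U(A)$, and fix a small $\eps=\eps(d)>0$. If $|A^3|\ge M^\eps|A|$, apply Lemma \ref{l:abelian} in $Q/[U,U]$ with $Y=A^3$, $R=4M^\eps$ and $j=\lceil1/\eps\rceil$. Otherwise we shall show that $M\ll_d1$, and then the same lemma with $Y=A$ and $R=4$ finishes the proof.

First, $H=\langle A\rangle$ contains $U$. Indeed, the linear characters of $U$ that are trivial on $H\cap U$ form an $HU$--invariant set of size $|HU|/|H|$. A nontrivial one would have a stabilizer of order greater than $|H|\ge4\Delta$.

By \eqref{f:Ruzsa} we can apply Theorem \ref{t:EMPS} to $\tilde A$ with $K=(3M^\eps)^{O(1)}$, obtaining $N\nsub\Gamma\nsub H$. If $\Gamma$ fixes a nontrivial character of $V$, then $|\Gamma U|\le\Delta\le|A|$, and so
\begin{equation}\label{f:AU}
|AU|\le K^{O_d(1)}|A|.
\end{equation}
If it fixes none, then $[V,\Gamma]=V$, so $[U,\Gamma,\dots,\Gamma]$ maps onto $V$ for any number of factors $\Gamma$. Since $U\le H$, we have $[U,\Gamma]\le\Gamma$. As $\Gamma/N$ is nilpotent, a long enough commutator lies in $N$. Hence $U\subseteq N[U,U]\subseteq\tilde A^{O_d(1)}$, and \eqref{f:AU} follows from \eqref{f:Ruzsa}. In both cases $M\le|AU|/|A|\le(3M^\eps)^{O_d(1)}$. For small $\eps$ this gives $M\ll_d1$.
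\end{proof}

\section{Parabolic subgroups and centralizers}\label{sec:Chev}

We use the standard structure theory of Chevalley groups \cite{Car,MT}. In this section $\Gr$ is a split adjoint semisimple group of rank $r\ge1$ over $\F_q$, and $G=\Gr(\F_q)$. Implied constants may depend on $r$, so that $|G|\asymp q^{\dim\Gr}$. The system $\Phi$ may be reducible, and then $\kappa=\kappa(\Phi)$ is the minimum over its components. We have
\begin{equation}\label{f:kappa}
\kappa\le2u(J)\quad(J\ne\Pi),\qquad\qquad\kappa\le u(J)+\kappa(\Phi_J)\quad(J\ne\emptyset).
\end{equation}
The first inequality is read from the table. The second holds because $u(\beta^\perp)\le u(J\cap\beta^\perp)$ for $\beta\in J$.

\begin{lemma}\label{l:radical}
Let $Q=LU$ be a maximal parabolic subgroup of $G$ with unipotent radical $U$.\\
$1)$ If a symmetric set $S\subseteq U$ meets every coset of $[U,U]$, then $S^{O(1)}=U$.\\
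$2)$ Every nonlinear irreducible representation of $U$ has degree at least $q$.\\
$3)$ The stabilizer in $Q$ of a nontrivial linear character of $U$ has order $O(|G|q^{-\kappa})$.
\end{lemma}
\begin{proof}
Let $Q=P_J$ with $J=\Pi\setminus\{\beta\}$. The {\it level} of a root is its coefficient at $\beta$. Let $U_{(i)}$ be the product of the root subgroups $U_\gamma=\{x_\gamma(s)\}$ of level at least $i$. Then $[U,U_{(i)}]\le U_{(i+1)}$.

Suppose that the component containing $\beta$ has type $B$, $C$ or $F_4$ and $p=2$, or type $G_2$ and $p=3$. The special isogeny identifies $G$ with the group in which this component is replaced by its dual. It preserves parabolic subgroups and $\kappa$, and it interchanges long and short roots. So in these cases we may assume that $\beta$ is long. Call {\it exceptional} the case where the component is $G_2$, $p=2$ and $\beta$ is short. In all other cases the structure constants satisfy
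\begin{equation}\label{f:N}
N_{\gamma,\delta}\neq0\ \mbox{ in }\F_p\quad\mbox{whenever $\gamma$ is Weyl--conjugate to $\beta$ and }\gamma+\delta\in\Phi .
\end{equation}
Indeed, $|N_{\gamma,\delta}|=1$ for long $\gamma$, and in general $|N_{\gamma,\delta}|\le2$, or $\le3$ in $G_2$.

Put $i_0=3$ in the exceptional case and $i_0=2$ otherwise. We claim that $U/U_{(i_0)}$ is abelian, and that every root $\gamma$ of level at least $i_0$ is a sum $\gamma_1+\gamma_2$ of roots of positive level with $N_{\gamma_1,\gamma_2}\ne0$ in $\F_p$. In the non--exceptional case, $\sum_{w\in W_J}w\beta$ is a positive multiple of the fundamental weight of $\beta$, where $W_J$ is the Weyl group of $\Phi_J$. So $(\gamma,\gamma_1)>0$ for some $\gamma_1\in W_J\beta$. Then $\gamma_2=\gamma-\gamma_1$ is a root, and \eqref{f:N} applies. In the exceptional case let $\alpha$ be the long simple root of $G_2$. Then $N_{\beta,\beta+\alpha}=\pm2$, while $N_{\beta,2\beta+\alpha}$ and $N_{\beta+\alpha,2\beta+\alpha}$ are $\pm3$. This proves the claim.

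For $\gamma$ of level $i\ge i_0$ the commutator formula now gives
\begin{equation}\label{f:comm}
[x_{\gamma_1}(s),x_{\gamma_2}(t)]\equiv x_\gamma(c_\gamma st)\pmod{U_{(i+1)}},\qquad c_\gamma\ne0 .
\end{equation}
In particular $[U,U]=U_{(i_0)}$. If $S^k$ meets every coset of $U_{(i)}$, then by \eqref{f:comm} the set $S^{4k}$ covers each root subgroup of level $i$ modulo $U_{(i+1)}$. So $S^{O(k)}$ meets every coset of $U_{(i+1)}$. This proves $1)$.

Let $\rho$ be irreducible and nonlinear, and let $i\ge i_0$ be maximal such that $\rho$ is nontrivial on $U_{(i)}$. Then $U_{(i)}$ acts by scalars, and some $U_\gamma$ of level $i$ acts by a nontrivial character. By \eqref{f:comm}, $U_{\gamma_1}$ permutes the eigenspaces of $U_{\gamma_2}$ freely. This proves $2)$.

We turn to $3)$, first in the non--exceptional case. The group ${\mathbf U}/{\mathbf U}_{(2)}$ is an ${\mathbf L}$--module with a basis $e_\gamma$ indexed by the roots of level one \cite{ABS}. Fix a nontrivial additive character $\psi$ of $\F_q$. The linear characters of $U$ correspond equivariantly to the $\F_q$--rational functionals $\ell$ on this module, via $\psi\circ\ell$.

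Let $\ell\ne0$. By Borel's fixed point theorem, the closure of the projective orbit of $\ell$ contains a line fixed by the standard Borel subgroup of ${\mathbf L}$. This line is spanned by a coordinate functional $e_\gamma^*$, and its weight $-\gamma$ is dominant for $J$. Thus $(\gamma,\alpha)\le0$ for $\alpha\in J$, and $(\gamma,\gamma)>0$ forces $(\gamma,\beta)>0$. If $\gamma\ne\beta$, then $\delta=\gamma-\beta\in\Phi_J^+$, and by \eqref{f:N} the group ${\mathbf U}_\delta$ moves $e_\gamma^*$. This is impossible, so $\gamma=\beta$.

The stabilizer of $\langle e_\beta^*\rangle$ is a standard parabolic subgroup of ${\mathbf L}$ whose Weyl group fixes $\beta$. Hence the projective orbit of $\ell$ has dimension at least $u(\beta^\perp)-u(J)$. The centre of ${\mathbf L}$ acts on the module by arbitrary nonzero scalars, so $\dim{\mathbf L}\ell\ge\kappa-u(J)$. The stabilizer of $\ell$ in ${\mathbf Q}$ is therefore a subvariety of $\Gr$ of bounded degree and codimension at least $\kappa$. It has $O(|G|q^{-\kappa})$ rational points.

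In the exceptional case $u(J)=5$ and $\kappa\le7$, so we need orbits of size $\gg q^2$. A nontrivial character $\xi$ that is trivial on $U_{2\beta+\alpha}$ is a character of the natural $\SL_2(q)$--module, and its orbit has size $q^2-1$. Otherwise $\xi$ is given by $\psi(c_1s)$ on $U_{\beta+\alpha}$ and by $\psi(c_2s)$ on $U_{2\beta+\alpha}$, where $c_2\ne0$ and $\psi(s)=(-1)^{{\rm Tr}\,s}$. The torus moves $c_2$ to any nonzero value. The element $x_\alpha(t)$ preserves $c_2$ and multiplies $\xi(x_\beta(s))$ by $\psi(c_1st+c_2s^2t)$. This factor is identically $1$ only if $c_1^2t^2=c_2t$, that is, for at most two values of $t$. So the orbit has at least $q(q-1)/2$ elements.
\end{proof}

For any $X\subseteq G$ the centralizer $C_\Gr(X)$ is a section of $\Gr$ by a linear space of matrices. So it has $O(1)$ components and $O(q^{\dim C_\Gr(X)})$ rational points.

\begin{lemma}\label{l:cent}
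If the order of a semisimple element $t\in G$ is sufficiently large in terms of $r$, then $\dim C_\Gr(t)\le\dim\Gr-\kappa$.
\end{lemma}
\begin{proof}
Put $t$ in a maximal torus and let $\Psi=\{\gamma\in\Phi:\gamma(t)=1\}$. The codimension of $C_\Gr(t)$ is $|\Phi\setminus\Psi|$. If $\Psi$ has rank $r$, then, as $\Gr$ is adjoint, the order of $t$ divides $[\mathbb Z\Phi:\mathbb Z\Psi]\ll1$. Otherwise $\Psi$ is conjugate to a subset of some $\Phi_J$ with $J\ne\Pi$, and $|\Phi\setminus\Psi|\ge2u(J)\ge\kappa$ by \eqref{f:kappa}.
\end{proof}

We record two more facts, which hold for all versions of the group. If $B$ is any Borel subgroup and $Q=LU$ is any parabolic subgroup, then $(B\cap Q)U$ is a Borel subgroup contained in $Q$. Further, let $N\nsub Q$, $A\subseteq Q$ and $aN\subseteq A^{[k]}$. Then $(aA)^jN=(aNA)^j\subseteq A^{[(k+1)j]}$, and hence
\begin{equation}\label{f:lift}
\tau(A,B)\le(k+1)\,\tau\big(aA,(B\cap Q)N\big).
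\end{equation}

\section{Growth and return times with respect to parabolic subgroups}

\begin{proof}[Proof of Theorem \ref{t:growth}]
Any left coset and any right coset of $P$ inside one double coset $D$ have exactly $|P|^2/|D|$ common elements. The set $A$ is covered by $|AP||PA|/|P|^2$ intersections of a left and a right coset. Hence
\[
|AP||PA|\ge|A|\min_{g\notin P}|PgP|.
\]
Equality holds if $A$ is the intersection of a union of $k$ left cosets and a union of $k$ right cosets, all lying in a smallest double coset $D\neq P$.

By the Bruhat decomposition, $|PwP|/|P|$ is a monic polynomial in $q$ with nonnegative coefficients, of degree $\dim{\mathbf P}w{\mathbf P}/{\mathbf P}$. If $w\notin W_J$, the closure of ${\mathbf P}w{\mathbf P}$ contains a simple reflection $s_\beta$ with $\beta\notin J$. So the least degree is attained at such a reflection. For $s_\beta$ the degree is the number of $\gamma\in\Phi^+\setminus\Phi_J$ with $s_\beta\gamma\notin\Phi^+\setminus\Phi_J$. These roots are $\beta$ and the images under $s_\beta$ of the roots in $\Phi_J^+\setminus\Phi_{J\cap\beta^\perp}$. Therefore
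\[
q^{\lambda(J)}\le\min_{g\notin P}|PgP|/|P|\le(1+O_r(1/q))\,q^{\lambda(J)}.\qedhere
\]
\end{proof}

Since $|P\cap gPg^{-1}|=|P|^2/|PgP|$ and $\min_J(u(J)+\lambda(J))=\kappa$, this also proves the geometric description of $\kappa$ given in the Introduction.

\begin{proof}[Proof of part $2)$ of Theorem \ref{t:main}]
Choose $\beta$ with $u(\beta^\perp)=\kappa-1$ and put $Q=P_{\beta^\perp\cup\{\beta\}}$. Then $[G:Q]\ll q^{\kappa-2}$ with an absolute constant. This is clear in bounded rank, and in a classical group of large rank $Q$ is the stabilizer of a totally singular $2$--space. The action on the projective line $Q/P_{\beta^\perp}$ gives a homomorphism $\pi:Q\to\PGL_2(q)$ whose image contains $\PSL_2(q)$.

The Weyl orbit of $\beta$ spans the root space and is closed under negation. So after conjugating $P$ by a Weyl group element we may assume that it contains the standard torus but not $U_{-\beta}$. The group ${\mathbf P}\cap{\mathbf Q}$ is generated by the torus and by root subgroups, so $\pi(P\cap Q)$ fixes a point of the line.

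The group $\PSL_2(q)$ has a cyclic subgroup $\langle c\rangle$ of order $h=(q+1)/\gcd(2,q-1)$ which acts freely on the line. Put $k=\lfloor(h-1)/n\rfloor\gg q/n$ and $A=\pi^{-1}\{c,c^2,\dots,c^k\}$. No element of $\pi(A^{[n]})$ has a fixed point, so $\tau(A,P)>n$. Finally, $|A|\ge k|Q|q^{-3}\gg|G|/(nq^\kappa)$.
\end{proof}

The next two propositions give the upper bound in bounded rank. In them $G$ is as in Section \ref{sec:Chev}, and constants depend on $r$.

\begin{proposition}\label{p:irred}
Suppose that $A\subseteq G$ lies in no proper parabolic subgroup and $|A|\ge C_r|G|q^{-\kappa}$, where $C_r$ is sufficiently large. Then $1\in A^{[O_r(1)]}$.
\end{proposition}
\begin{proof}
We may assume that $q$ is large, since otherwise $|G|$ is bounded. Embed $G$ in $\GL_d(\F_q)$ by the adjoint representation and put $H=\langle A\rangle$. By the Borel--Tits theorem \cite{BT}, $H$ has no nontrivial normal $p$--subgroup. The Larsen--Pink theorem \cite[Theorem 0.2]{LP} then gives normal subgroups $H_2\le H_1$ of $H$ such that $[H:H_1]\ll1$, the group $H_2$ is abelian of order prime to $p$, and $H_1/H_2$ is a direct product of simple groups of Lie type in characteristic $p$.

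The number and the ranks of these factors are bounded. Otherwise $H$ would have an elementary abelian $l$--section of large rank for a prime $l\ne p$, whereas $l$--subgroups of $\GL_d(\overline\F_q)$ are monomial and hence $O_d(1)$--generated.

The group $H$ permutes the weight spaces of $H_2$. So $|C_G(t)|\ge|H|/d!$ for $t\in H_2$, and by Lemma \ref{l:cent} the order of $t$ is bounded. Since $H_2$ is diagonalizable, $|H_2|\ll1$.

Consider the simple factors of $H_1/H_2$ whose order exceeds a sufficiently large constant. They act trivially on $H_2$. So the derived subgroups $E_i$ of their preimages are components of $H$, that is, subnormal quasisimple subgroups. Their product $E$ is normal in $H$ and has bounded index. If there are no such factors, then $|H|\ll1$ and we are done.

Each $E_i$ contains a semisimple element $t$ whose order modulo $Z(E_i)$ is as large as we wish. The index of $C_\Gr(E_i)$ in $C_\Gr(t)$ is at least this order, so it exceeds the number of components of $C_\Gr(t)$. Hence $\dim C_\Gr(E_i)<\dim C_\Gr(t)$, and Lemma \ref{l:cent} gives
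\begin{equation}\label{f:CE}
|C_G(E_i)|\ll|G|q^{-\kappa-1}\ll|A|/q .
\end{equation}
As $|A|\ll|E|\le|E_i||C_G(E_i)|$, we get $|E_i|\gg q$. By the Landazuri--Seitz bounds \cite{LS}, $d_{\min}(E)\ge q^c$ with $c=c(r)>0$.

Apply Corollary \ref{c:EMPS} to $\tilde A$. The resulting group $\Gamma\nsub H$ has order $\gg|A|q^{-1/2}$, so by \eqref{f:CE} it centralizes no $E_i$. A normal subgroup contains every component that it does not centralize. Thus $E\le\Gamma$ and $E\subseteq\tilde A^{O(1)}$. By Lemma \ref{l:inverses}, $A^{[O(1)]}$ contains a coset of $E$. A bounded power of this coset is $E$, which contains $1$.
\end{proof}

\begin{proposition}\label{p:bounded}
If $A\subseteq G$ and $|A|\ge C_r|G|q^{-\kappa}$, where $C_r$ is sufficiently large, then $\tau(A,B)\ll_r1$ for every Borel subgroup $B$.
\end{proposition}
\begin{proof}
We use induction on $r$. By Proposition \ref{p:irred} we may assume that $A$ lies in a maximal parabolic subgroup $Q=LU$, of type $J$. Lemma \ref{l:endpoint} and part $3)$ of Lemma \ref{l:radical} give a set $X\subseteq A^{O(1)}$ such that $X[U,U]$ is a coset of $U$.

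Every power of $X$ lies in one coset of $U$. Hence for some $j\ll1/\eps$ the set $Y=X^{3^j}$ satisfies $|Y^3|\le q^\eps|Y|$. By part $1)$ of Lemma \ref{l:radical} we have $(Y^{-1}Y)^{O(1)}=U$, so $|U|\le q^{O(\eps)}|Y|$. For small $\eps=\eps(r)$ this gives $\theta_U(Y)>q^{-1/3}$. By the second parts of Lemmas \ref{l:Gowers} and \ref{l:radical}, the set $XY^3$ contains a coset $aU$.

If $J=\emptyset$, then $(B\cap Q)U=Q$ and \eqref{f:lift} completes the proof. Otherwise let $\pi$ be the natural map from $Q$ to $G_1=({\mathbf L}/Z({\mathbf L}))(\F_q)$, the adjoint group of type $\Phi_J$. It is onto, because $Z({\mathbf L})$ is connected. The group $(B\cap Q)U$ is the preimage of a Borel subgroup of $G_1$. By \eqref{f:kappa} the density of $\pi(aA)$ in $G_1$ is at least
\[
C_rq^{-\kappa}[G:Q]\ge C_rq^{u(J)-\kappa}\ge C_rq^{-\kappa(\Phi_J)}.
\]
The induction hypothesis and \eqref{f:lift} give the result.
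\end{proof}

\section{Classical groups of large rank}

From now on implied constants are absolute. Let $V$ be a space of sufficiently large dimension $d$ over $\F_q$. It carries no form, or a nondegenerate symplectic form with $q$ odd, or a nonsingular quadratic form. If $q$ is even and $d$ is odd, the polar form of the quadratic form has a one--dimensional radical $\rad V$; in all other cases put $\rad V=0$. Let $I(V)$ be the isometry group and $\Omega(V)$ its derived subgroup.

Modulo centres, every Chevalley group of large rank is some $\Omega(V)$; for even $q$ we regard $C_r$ as $B_r$. In the linear, symplectic and orthogonal cases $\kappa$ equals $2d-2$, $2d-3$ and $2d-5$ respectively. In the linear case all subspaces count as totally singular. We use three known facts.

\medskip
(F1) One has $d_{\min}(\Omega(V))\ge q^{d/3}$, and $d_{\min}(\Omega(V))\gg q^{d-3}$ in the orthogonal case \cite{LS}.

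(F2) Let $d$ be large in terms of $t$. A subgroup of $I(V)$ of index at most $q^{td}$ either contains $\Omega(V)$ or stabilizes a subspace other than $0$, $\rad V$, $V$. This follows from Aschbacher's theorem \cite{Asch} and Liebeck's bound \cite{Lie}, by which all other subgroups have order at most $|I(V)|^{1/2+o(1)}$; see \cite{KL}. The subgroups ${\rm O}^\pm_{2r}(q)<\Sp_{2r}(q)$, $q$ even, are hyperplane stabilizers in our model.

(F3) If $X$ has density $\eta$ in $\SL_k(q)$, then $XX^{-1}XX^{-1}$ contains a conjugate of a block subgroup ${\rm diag}(I_j,\SL_{k-j}(q))$ of density at least $\eta^{O(1)}$ \cite[Theorem 1.2]{EKL}.

\begin{lemma}\label{l:list}
Let $\Omega(V)\le G\le I(V)$. Suppose that $H\le G$ does not contain $\Omega(V)$ and $[G:H]\le cq^\kappa$, where $c>0$ is a small absolute constant. Then $H$ stabilizes one of the following.\\
{\rm (a)} A totally singular $1$--space, or a hyperplane in the linear case.\\
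{\rm (b)} A totally singular $2$--space, or a subspace of codimension $2$ in the linear case. Its orbit has size $\asymp q^{\kappa-2}$.\\
{\rm (c)} In the orthogonal case, a nonsingular $1$--space other than $\rad V$, or a nondegenerate hyperplane. Its orbit has size $\asymp q^{d-1}$.\\
{\rm (d)} A nondegenerate $2$--space of the symplectic space $V$, or of $V/\rad V$ when $\rad V\ne0$. Its orbit has size $\asymp q^{\kappa-1}$.
\end{lemma}
\begin{proof}
Take an invariant subspace given by (F2). If $\rad V\ne0$, it is either a nondegenerate hyperplane or has a proper nonzero image in the symplectic space $V/\rad V$. In the latter case we work in that space, whose totally isotropic subspaces lift uniquely to totally singular subspaces of $V$.

In the presence of a form, a minimal invariant subspace is nondegenerate, totally singular, or a nonsingular $1$--space. By Witt's theorem the orbit of a totally singular $k$--space has size $\asymp q^{k(d-k)}$, $q^{k(2d-3k+1)/2}$ or $q^{k(2d-3k-1)/2}$ in the three cases. The orbit of a nondegenerate $k$--space in a nondegenerate $e$--space has size $\asymp q^{k(e-k)}$. Up to taking orthogonal complements, only the listed orbits can have size at most $cq^\kappa$.
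\end{proof}

For $\SL_d(q)$, Porat \cite{Por} has already used (F3) to bound diameters with respect to large generating sets. We need a statement of this kind for all our groups.

\begin{proposition}\label{p:dense}
Let $\Omega(V)\le G\le I(V)$, and let $S\subseteq G$ be symmetric of density at least $q^{-3d}$. If $\langle S\rangle\supseteq\Omega(V)$, then $\Omega(V)\subseteq S^{O(1)}$.
\end{proposition}
\begin{proof}
{\it Step 1.} We find a decomposition $V=V_0\oplus V_1$ such that $t=\dim V_0\ll1$ and $\Omega_1:=\Omega(V_1)\subseteq S^{O(1)}$. Here $\Omega_1$ acts trivially on $V_0$. In the presence of a form, $V_1$ will be hyperbolic and $V_0=V_1^\perp$.

In the linear case this is (F3) applied to $S^2\cap\SL(V)$. Otherwise take maximal totally singular subspaces $W,W'$ in duality, and apply (F3) to $S^2\cap\SL(W)$. We get $\SL(W_1)\subseteq S^8$ for some $W_1\le W$ of bounded codimension. This group acts on a hyperbolic space $V_1=W_1\oplus W_1'$ and fixes $V_1^\perp$ pointwise.

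Let $U^+,U^-$ be the unipotent radicals of the stabilizers of $W_1,W_1'$ in $\Omega_1$. As a module for $\SL(W_1)$, the group $U^+$ is the exterior square of $W_1$ in the orthogonal case and the symmetric square in the symplectic case. Write $xy$ for the corresponding product. Put $k=\lfloor\dim W_1/3\rfloor$ and fix independent vectors $x_1,\dots,x_k,y_1,\dots,y_k$ in $W_1$. The tensors $\sum X_{ij}x_iy_j$ form a subgroup of $U^+$, which we identify with the $k\times k$ matrices. The matrices of rank less than $k/2$ have density at most $q^{-k^2/5}<q^{-3d}$. So $S^2$ contains a matrix of some rank $\varrho\ge k/2$. Conjugation by $\SL(W_1)$ gives all matrices of rank $\varrho$.

Every $k\times k$ matrix is a sum of two matrices of rank at most $\varrho$. Each of these is a sum of two of rank $\varrho$, because a square matrix of size at least $2$ over a field is a sum of two invertible ones. Conjugating again, we see that $S^{O(1)}$ contains $\sum_{i\le k}c_ix_iy_i$ for all $c_i\in\F_q$ and all independent systems $x_i,y_i$. An alternating tensor is a sum of two such tensors. A symmetric tensor is diagonalizable, since $q$ is odd, and $x^2=x(x+y)-xy$ shows that it is a sum of eight.

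Thus $U^+\subseteq S^{O(1)}$, and likewise $U^-\subseteq S^{O(1)}$. By \cite{VSS}, the group $\Omega_1$ is a product of four subgroups, alternately its upper and lower maximal unipotent subgroups. These lie in $\SL(W_1)U^\pm$. Hence $\Omega_1\subseteq S^{O(1)}$. We may assume that $t\ge1$.

\smallskip
{\it Step 2.} Write $V_1=V_2\oplus V_4$, where $\dim V_2$ is a constant that is large in terms of $t$. In the presence of a form, take an orthogonal sum of hyperbolic spaces. Put $V_3=V_0\oplus V_2$ and let $I(V_3)$ act trivially on $V_4$. We claim that
\begin{equation}\label{f:double}
\mbox{every $g\in I(V)$ lies in $\Omega_1h\Omega_1$ for some $h\in I(V_3)\cap g\Omega(V)$.}
\end{equation}

Suppose first that there is a form and $\rad V=0$. The projection of $gV_0$ to $V_1$ has dimension at most $t$. By Witt's theorem some $s\in I(V_1)$ moves it into $V_2$. Multiplying by an element of $I(V_4)$, we may take $s\in\Omega_1$. Then $sgV_0\subseteq V_3$, so some $h\in I(V_3)$ agrees with $sg$ on $V_0$. Multiplying on the right by an element of $I(V_2)$, we may take $h\in g\Omega(V)$. Now $h^{-1}sg\in\Omega(V)$ fixes $V_0$ pointwise, so it belongs to $\Omega_1$.

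If $\rad V\ne0$, realize $V$ as $v^\perp$ in a nondegenerate quadratic space $V'$ of dimension $d+1$. Then $I(V)$ is the stabilizer of $v$ in $\Omega(V')$. Apply the previous case to $V'$. The element $h$ fixes $v$, because $g$ and $\Omega_1$ do.

In the linear case, the projection of $gV_0$ to $V_1$ has dimension at most $t$, and $gV_1\cap V_1$ has codimension at most $t$ in $V_1$. So there is $s\in\Omega_1$ with $sgV_0\subseteq V_3$ and $sgV_1\supseteq V_4$. Then $V_3=sgV_0\oplus(sgV_1\cap V_3)$. Choose $h\in\GL(V_3)$ which agrees with $sg$ on $V_0$, maps $V_2$ onto $sgV_1\cap V_3$, and has $\det h=\det g$. Again $h^{-1}sg\in\Omega_1$. This proves \eqref{f:double}.

\smallskip
{\it Step 3.} Put $R=\Omega_1S\Omega_1\cap I(V_3)$. This is a symmetric subset of $S^{O(1)}$ which contains $\Omega(V_2)$. By \eqref{f:double}, $\langle R,\Omega_1\rangle\supseteq\Omega(V)$. The index of $\langle R\rangle$ in $I(V_3)$ is at most $q^{3t\dim V_3}$.

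Suppose that $\langle R\rangle$ stabilizes a subspace $Z\ne0,\rad V,V_3$ of $V_3$. The group $\Omega(V_2)$ is trivial on $V_0$ and irreducible on $V_2$, so $Z\subseteq V_0$ or $Z\supseteq V_2$. Accordingly $Z$ or $Z\oplus V_4$ is invariant under $R$ and $\Omega_1$, hence under $\Omega(V)$. This is impossible. So $\langle R\rangle\supseteq\Omega(V_3)$ by (F2).

If $q$ is bounded, then $\langle R\rangle$ has bounded order and equals $R^{O(1)}$. If $q$ is large, apply Corollary \ref{c:EMPS} to $R\subseteq\GL(V_3)$. The resulting group $\Gamma$ meets $\Omega(V_2)$ in a subgroup of index $O(q^{1/2})$. So $\Gamma\cap\Omega(V_3)$ is a noncentral normal subgroup of $\Omega(V_3)$, and therefore all of it. In both cases $\Omega(V_3)\subseteq R^{O(1)}$. Finally, $\Omega(V)=\Omega_1\Omega(V_3)\Omega_1$ by \eqref{f:double}.
\end{proof}

\begin{proposition}\label{p:large}
Let $G=\Omega(V)$ be a Chevalley group of sufficiently large rank, and let $C_0$ be a sufficiently large absolute constant. If $A\subseteq G$ and $|A|\ge C_0|G|q^{-\kappa}$, then $\tau(A,B)\ll1$ for every Borel subgroup $B$.
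\end{proposition}
\begin{proof}
Put $H=\langle A\rangle$. If $H=G$, then $A^{[O(1)]}=G$ by Proposition \ref{p:dense}, Lemma \ref{l:inverses} and (F1). Otherwise Lemma \ref{l:list} applies.

In the first two cases below, $H$ lies in a parabolic subgroup $Q=LU$ whose Levi factor has a normal subgroup $L_0=\Omega(V_0)$ with $\dim V_0\ge d-4$. Put $N=UL_0\nsub Q$. The group $U/[U,U]$ is a sum of one or two copies of $V_0$ or its dual, so it has no trivial $L_0$--quotient. As $U$ is nilpotent, the normal closure of $L_0$ in $N$ is $N$. Hence $d_{\min}(N)\ge d_{\min}(L_0)\ge q^{d/4}$.

\smallskip
{\it Case 1: $H$ stabilizes a subspace of type {\rm (b)}, or $V$ has no form and $H$ stabilizes a $1$--space and a hyperplane containing it.} Let $Q$ be the corresponding parabolic subgroup. Then $[G:Q]\ge q^{\kappa-2}$, so $A$ has density at least $C_0q^{-2}$ in $Q$. By Lemma \ref{l:Gowers}, $A^3$ contains a coset $aN$.

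For a $1$--space and a hyperplane we have $(B\cap Q)N=Q$, and \eqref{f:lift} applies at once. For type (b), the group $(B\cap Q)N$ is the preimage of a Borel subgroup under the natural map $Q\to\PGL_2(q)$. The image of $aA$ has density at least $C_0q^{-2}/2$. Since $\kappa(A_1)=2$, Proposition \ref{p:bounded} and \eqref{f:lift} complete this case.

\smallskip
{\it Case 2: $H$ stabilizes a subspace of type {\rm (a)}, and Case 1 does not hold.} By duality we may assume that it is a $1$--space $\langle v\rangle$. Let $Q$ be its stabilizer, let $V_0$ be $V/\langle v\rangle$ or $v^\perp/\langle v\rangle$, and put $e=\dim V_0$. Put $b=e-1$ in the orthogonal case and $b=e$ otherwise. Then $[G:Q]\ge q^{\kappa-b}$, so $A$ has density at least $C_0q^{-b}$ in $Q$. Also $[Q:N]\le q$ and $|[U,U]|\le q$.

Let $\pi:Q\to I(V_0)$ be the natural map. The index of $\pi(H)$ in $\pi(Q)$ is at most $q^b/C_0$. The group $\pi(H)$ stabilizes no subspace of $V_0$ of type (a), since Case 1 does not hold. Orbits of types (b)--(d) in $V_0$ have size $\gg q^b$. So $\pi(H)\supseteq L_0$ by Lemma \ref{l:list}.

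Put $S=\tilde A$. Proposition \ref{p:dense} gives $L_0\subseteq\pi(S^{O(1)})$, so the image of $S^{O(1)}$ in $Q/U$ has density at least $1/q$. By Lemma \ref{l:Gowers} its cube contains a coset of $L_0$. Since $S$ is symmetric, it follows that $N\subseteq S^{O(1)}U$.

The image of $S^2\cap U$ in $U/[U,U]$, which we identify with $V_0$ or its dual, has at least $C_0q^{e-b}>|\rad V_0|$ elements. So it contains a vector outside the radical. By Witt's theorem the $L_0$--orbit of this vector has size $\gg q^{e-1}$. As $N\subseteq S^{O(1)}U$, conjugation shows that $S^{O(1)}\cap U$ has density $\gg q^{-2}$ in $U$. Then $S^{O(1)}\cap N$ has density $\gg q^{-2}$ in $N$, and Lemma \ref{l:Gowers} gives $N\subseteq S^{O(1)}$. By Lemma \ref{l:inverses}, $A^{[O(1)]}$ contains a coset of $N$ in $Q$. This coset meets $B$, because $(B\cap Q)N=Q$.

\smallskip
{\it Case 3: $H$ stabilizes a subspace of type {\rm (c)}.} The stabilizer has a subgroup $N\cong\Omega(V')$ of index at most $2$, where $V'$ is a nonsingular quadratic space of dimension $d-1$. Let $A_1$ be a largest part of $A$ lying in one coset of $N$, and let $a\in A_1$. The set $aA_1\subseteq A^2\cap N$ has density $\gg C_0q^{d-1-\kappa}=C_0q^{4-d}$ in $N$. A proper subgroup of $N$ has index greater than $d_{\min}(N)\gg q^{d-4}$. So $aA_1$ generates $N$. Proposition \ref{p:dense} and Lemma \ref{l:inverses} give $1\in A^{[O(1)]}$.

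\smallskip
{\it Case 4: $H$ stabilizes a subspace of type {\rm (d)}.} The stabilizer is $\SL_2(q)\times N$, where $N$ is a symplectic group with $d_{\min}(N)\ge q^{d/4}$. The set $A$ has density $\gg C_0/q$ in it. By Lemma \ref{l:Gowers}, $A^3$ contains a coset $aN$. The image of $aA$ in $\PGL_2(q)$ has density $\gg C_0/q$, so it lies in no Borel subgroup. By Proposition \ref{p:irred}, a bounded power of this image contains $1$. Hence $(aA)^j$ meets $N$ for some $j\ll1$, and $1\in(aNA)^j\subseteq A^{4j}$.
\end{proof}

\begin{proof}[Proof of part $1)$ of Theorem \ref{t:main}]
The centre of $G$ lies in every parabolic subgroup. So we may factor it out, or pass to a preimage under a central extension, without decreasing the density of $A$ or changing $\tau(A,P)$.

In large rank we use Proposition \ref{p:large}. In the finitely many remaining ranks $G/Z(G)$ has bounded index in the adjoint group, and we use Proposition \ref{p:bounded}. Since $P$ contains a Borel subgroup, we obtain absolute constants $C_1,n_1$ such that $\tau(X,P)\le n_1$ whenever $|X|\ge C_1|G|q^{-\kappa}$.

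For an arbitrary nonempty $A$ put $k=\lceil C_1|G|q^{-\kappa}/|A|\rceil$. By Lemma \ref{l:Kemp}, either $1\in A^{[k]}$ or $|A^{[k]}|\ge C_1|G|q^{-\kappa}$. In both cases $\tau(A,P)\le kn_1$.
\end{proof}

\begin{remark}
{\rm It is asked in \cite{S} whether $\tau(A,\Gamma)\ll(\log|G|/\log|A|)^{O(1)}$, with absolute constants, for generating sets $A$ and subgroups $\Gamma$ of finite simple groups. In unbounded rank the answer is negative, even for parabolic $\Gamma$. The example is a variant of the known large generating sets of slow growth, cf. \cite{EMPS,Por}. For large $d$ let
\[
A=\{g\in\SL_d(q): ge_i=e_{i+1}\mbox{ for }1\le i\le d/2\}.
\]
This set contains a signed cyclic shift of the basis, and $A^{-1}A$ contains all transvections $e_d\mapsto e_d+se_i$ with $i<d$. So $A$ generates $\SL_d(q)$. Its image in $G=\PSL_d(q)$ has at least $|G|^{1/3}$ elements. Nevertheless $\tau(A,\Gamma)>d/2$ for the stabilizer $\Gamma$ of $\langle e_1\rangle$.}
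\end{remark}

\end{document}
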